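\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\house}{house}
\DeclareMathOperator{\Res}{Res}

\title{Siegel's lemma for forms of higher degree and the circle method in number fields of large degree}
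\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Birch--Skinner asymptotic formula for a form in many variables over a number field $K$, with constants independent of $K$. For forms of large rank, the variables need only exceed the $(1+\ep)$th power of the root discriminant, and the $\ep$ cannot be removed. We deduce a Siegel lemma, uniform in $K$, for arbitrary systems of forms of odd degree, and for forms of any degree when $K$ is totally imaginary.
\end{abstract}

\tableofcontents

\section{Introduction}

Many theorems on Diophantine equations over $\Q$ have been extended to a fixed number field. Far fewer come with control on what happens when the field varies. The model for such a result is the version of Siegel's lemma due to Bombieri and Vaaler \cite{BV}. Let $K$ be a number field of degree $N$, let $\Delta$ be the absolute value of its discriminant, and let $\rd_K=\Delta^{1/N}$. Write $H$ for the absolute projective Weil height. Then a linear form $F$ in $n\ge2$ variables over $K$ has a non-trivial zero with
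\[
H(x)\le C\,\rd_K^{1/2}H(F)^{1/(n-1)},
\]
where $C$ depends only on $n$. Vaaler \cite{Vaaler} proved a bound with the same kind of uniformity for isotropic quadratic forms, extending a theorem of Cassels.

Both results rest on the geometry of numbers. In higher degree one needs the circle method, and we know of no comparable bound for forms of any degree $d\ge3$. The purpose of this paper is to make the circle method uniform in the number field and to obtain such bounds in every degree.

Fix non-zero smooth compactly supported weights $w_\R\ge0$ on $\R^n$ and $w_\C\ge0$ on $\C^n$, and write $w_v=w_{K_v}$ for $v\mid\infty$. For a form $F\in K[x_1,\dots,x_n]$ of degree $d\ge2$ and $m\in K$, let
\[
M(P)=\sum_{\substack{x\in\OO_K^n\\ F(x)=m}}\ \prod_{v\mid\infty}w_v(x/P).
\]
Let $\mu_v$ be Lebesgue measure on $\R$, twice Lebesgue measure on $\C$, and the Haar measure with $\mu_v(\OO_v)=1$ at a finite place. For finite $v$, let $\sigma_v$ be the density at $m$ of the image under $F$ of $\mu_v^n|_{\OO_v^n}$. For infinite $v$, let $\sigma_v$ be the density at $m/P^d$ of the image of $w_v\mu_v^n$. Here a density means a continuous density with respect to $\mu_v$. Put $\sigma=\prod_v\sigma_v$ and define $E$ by
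\begin{equation}\label{eq:main}
M(P)=\underbrace{\bigl(P^N\Delta^{-1/2}\bigr)^{n}}_{\text{choices of }x}\cdot
\underbrace{\bigl(P^{dN}\Delta^{-1/2}\bigr)^{-1}}_{\text{one value of }F(x)}\cdot(\sigma+E).
\end{equation}
The Hardy--Littlewood heuristic predicts that $E$ is small.

Let $\rk F$ be the codimension of $\{\nabla F=0\}$ in affine $n$-space. Birch \cite{Birch62} proved that $E\to0$ as $P\to\infty$ when $K=\Q$ and $\rk F>(d-1)2^d$. Skinner \cite{Skinner} showed that the same condition suffices over every number field; see Frei and Madritsch \cite{FM} for a correction and for systems of differing degrees. In these works $K$ is fixed, and the error terms depend in an unspecified way on $K$ and on an integral basis. Over $\Q$, the dependence on $F$ was made explicit by Browning, Dietmann and Elliott \cite{BDE} for cubic forms and by van Ittersum \cite{vI} in general.

Our first result shows that $K$ enters the admissible range of $P$ only through its root discriminant. For $0<\ep\le1$, put
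\[
\rho_0(d,\ep)=\bigl(2^{d+2}d/\ep\bigr)^{2^{d-1}}.
\]

\begin{thm}\label{thm:asymp}
Let $d\ge2$ and $0<\ep\le1$. There are $C,c,\delta>0$, depending only on $n,d,\ep$ and the weights, with the following property. Let $K$ be any number field, let $F$ be a form of degree $d$ in $n$ variables over $K$, and let $m\in K$. Suppose that either
\begin{enumerate}
\item $\rk F>(d-1)2^d$ and $P\ge C(\rd_K H(F))^c$, or
\item $\rk F\ge\rho_0(d,\ep)$ and $P\ge C\max\bigl(\rd_K^{1+\ep},H(F)^c\bigr)$.
\end{enumerate}
Then the densities $\sigma_v$ exist, their product converges, and $|E|\le P^{-\delta N}$.
\end{thm}

Call the weights \emph{standard} if both are given by $\prod_iw_0(|x_i|)$, where $w_0$ is a fixed smooth function with values in $[0,1]$ that equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$. For $x\in\OO_K^n$, let $\house(x)$ be the largest modulus of a conjugate of a coordinate. Thus $H(x)\le\house(x)$ when $x\neq0$.

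\begin{thm}\label{thm:smooth}
Let $F$ be a non-singular form of degree $d\ge2$ in $n>(d-1)2^d$ variables over $K$, with a non-trivial zero in every completion of $K$. For $m=0$ and standard weights we have $\sigma\ge(CH(F)^c)^{-N}$. Moreover, $F$ has a non-trivial zero $x\in\OO_K^n$ with
\[
\house(x)\le\begin{cases}
C(\rd_K H(F))^c&\text{in all cases},\\
C\max\bigl(\rd_K^{1+\ep},H(F)^c\bigr)&\text{if }n\ge\rho_0(d,\ep),
\end{cases}
\]
where $C$ and $c$ depend only on $n,d$ and $\ep$.
\end{thm}

With more variables we can drop the geometric hypothesis, allow several forms, and make the exponent of the height as small as we like.

\begin{thm}\label{thm:siegel}
Let $d,R,r\ge1$ and $\ep>0$. There are $n_0,C,c$, depending only on $d,R,r,\ep$, with the following property. Let $K$ be any number field, and let $F_1,\dots,F_R$ be forms over $K$ in $n\ge n_0$ variables, of positive degrees at most $d$ and heights at most $H$. Suppose that all the degrees are odd or that $K$ is totally imaginary. Then the $F_i$ vanish on an $r$-dimensional subspace of $K^n$ with a basis $x_1,\dots,x_r\in\OO_K^n$ satisfying
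\[
\house(x_j)\le C\,\rd_K^{\,c}H^{\ep}.
\]
\end{thm}

The existence of zeros in this setting goes back to Peck \cite{Peck} and Birch \cite{Birch57}. For $K=\Q$, the bound $H^\ep$ is a theorem of Schmidt \cite{Schmidt79,Schmidt80}, and Wang \cite{Wang} extended it to totally imaginary fields. In Wang's theorem, and in the result for odd degrees that follows from Schmidt's by restriction of scalars, the number of variables depends on $N$ and the constant depends on $K$. So Theorem~\ref{thm:siegel} improves the number of variables even for a single field of large degree.

Golod and Shafarevich \cite{GS} showed that there are infinitely many number fields of bounded root discriminant. In such a family Theorem~\ref{thm:asymp} gives an asymptotic formula in which $P$ stays fixed and the degree tends to infinity.

\begin{cor}
Let $F\in\Z[x_1,\dots,x_n]$ be a non-singular form of degree $d\ge2$ with $n>(d-1)2^d$, let $m=0$, and take standard weights. For every $D\ge1$ there is $P_0=P_0(F,D)$ such that
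\[
\left|\frac{M(P)}{\sigma\,\Delta^{-(n-1)/2}P^{(n-d)N}}-1\right|\le2^{-N}
\]
whenever $P\ge P_0$, $\rd_K\le D$, and $F$ has a non-trivial zero in every completion of $K$.
\end{cor}

\begin{proof}
Theorems~\ref{thm:asymp} and~\ref{thm:smooth} give $|E|/\sigma\le(CH(F)^cP^{-\delta})^N$.
\end{proof}

\begin{rem}
The exponent $1+\ep$ in Theorem~\ref{thm:asymp} cannot be replaced by $1$, however many variables there are. Fix a non-singular, everywhere locally soluble form over $\Q$ with $n\ge\rho_0(d,1)$. Take $m=0$ and standard weights, and let $K$ run through imaginary quadratic fields. The rational zeros alone give $M(P)\gg P^{n-d}$, while the proof of Theorem~\ref{thm:asymp} shows that $\sigma\ll1$. By \eqref{eq:main}, $E$ can stay bounded only if $P\gg\rd_K^{1+(d-1)/(n-d)}$.

We do not determine the best exponent $c$ in Theorem~\ref{thm:siegel}. It is at least $1/2$ when $d\ge2$. Indeed, a zero of $x_1^2+\dots+x_n^2$ over an imaginary quadratic field has an irrational ratio of coordinates, and the discriminant of its minimal polynomial gives $\Delta\le4H(x)^4$. We also expect $\rho_0(d,\ep)$ to be far larger than necessary.
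\end{rem}

\subsection*{Outline}

We keep $F(x)=m$ as one equation over $\OO_K$, as Skinner does \cite{Skinner}. Every saving then has the shape $P^{-\delta N}$, and its exponent grows at the same rate as the dimension of the circle. Glas and Hase-Liu \cite{GHL} use this balance over truncated polynomial rings of arbitrary length. In our setting it means that we may lose a factor $C^N$ at each step, but not a factor $N^N$ or anything depending on an integral basis. We therefore work adelically, and count lattice points with Gaussians and the Riemann--Roch formula of Tate and of van der Geer and Schoof \cite{vdGS}. Points of the circle are sorted by an adelic denominator, the arithmetic counterpart of the degree of a functional in Hase-Liu's circle method for curves of higher genus \cite{HL}.

Part (i) of Theorem~\ref{thm:asymp} follows Birch's route, with a proof of Davenport's shrinking lemma that avoids successive minima. Shrinking loses a power of $\Delta$, so it cannot give part (ii). There we leave the boxes alone and induct on the degree, showing that many derivatives of a multilinear form of large rank are jointly well distributed. Inductions through derivatives are familiar over finite fields from the work of Green and Tao \cite{GT}. The inductive step is a bilinear estimate, and its range $P\ge\rd_K^{1+\ep}$ comes from an arithmetic form of Clifford's theorem.

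Theorem~\ref{thm:smooth} needs in addition a lower bound for $\sigma$. For Theorem~\ref{thm:siegel} we adapt Schmidt's method of lowering the exponent for diagonal forms \cite{Schmidt79}, and then diagonalize as Brauer \cite{Brauer} and Birch \cite{Birch57} do.

\section{Preliminaries}

\subsection{Notation}

We write $U\lesssim V$ if $U\le C^NV$, and $U\approx V$ if $U\lesssim V\lesssim U$. Constants may depend on dimensions, degrees of forms, weights and parameters such as $\ep$. They never depend on $K$, $P$, $m$ or the coefficients of a form.

Let $|\cdot|_v$ be the normalized absolute value, which is the square of the usual one at a complex place. At a finite place, $q_v$ is the size of the residue field. Put $\|x\|_v=\max_i|x_i|_v$ and $H_K(x)=\prod_v\|x\|_v=H(x)^N$. Forms are measured by their coefficients and subspaces by their Pl\"ucker coordinates.

Let $\A$ be the ring of adeles and $\psi=\prod\psi_v$ the standard character of $\A/K$. We use the self-dual measure $\Delta^{-1/2}\prod_v\mu_v$, for which $\A/K$ has volume $1$. Let $\kappa$ be an idele that equals $1$ at the infinite places and generates the inverse different at the finite places, so that $|\kappa|=\Delta$. For an idele $u$, put
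\[
B(u)=\{x\in\A:|x|_v\le|u|_v\text{ for all }v\}.
\]
When a real number $t>0$ multiplies an idele or a box, it acts at the infinite places only. Thus $|tu|=t^N|u|$.

\subsection{Lattice points in boxes}

Let $G=\prod_vG_v$, where $G_v(x)$ is $e^{-\pi x^2}$ on $\R$, is $e^{-2\pi x\bar x}$ on $\C$, and is the indicator function of $\OO_v$ at a finite place. For a vector put $G(x)=\prod_iG(x_i)$. For an idele $u$ and $z\in\A^n$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{x\in K^n}G(x/u)\psi(z\cdot x)=\bigl(|u|\Delta^{-1/2}\bigr)^n\sum_{\xi\in K^n}G\bigl((z-\xi)u/\kappa\bigr).
\end{equation}
Translating the Gaussian on the left only introduces phases on the right. In particular, $\theta(u)=\sum_{x\in K}G(x/u)$ satisfies the Riemann--Roch formula
\begin{equation}\label{eq:RR}
\theta(u)=|u|\Delta^{-1/2}\theta(\kappa/u).
\end{equation}

\begin{lem}\label{lem:box}
Let $\Gamma\subset\A^k$ be a discrete subgroup, let $u=(u_1,\dots,u_k)$ be a tuple of ideles, and let $B=\prod_iB(u_i)$. Suppose that $\phi(x)$ vanishes unless $x$ is integral at all finite places, and that $|\phi(x)|\lesssim\prod_{v\mid\infty}\max(1,\|x\|_v)^{-2k}$. Then
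\[
\sum_{x\in\Gamma}|\phi(x/u)|\lesssim\#(\Gamma\cap B).
\]
Consequently $\#(\Gamma\cap B)\approx\#(\Gamma\cap tB)\approx\sum_{x\in\Gamma}G(x/u)^t$ for any fixed $t>0$.
\end{lem}

\begin{proof}
After rescaling $\Gamma$ we may take $u_i=1$. Tile each $K_v^k$ with $v\mid\infty$ by real cubes of side $1/2$. Two points of $\Gamma$ that are integral at the finite places and lie in the same product of cubes differ by an element of $B$. So each product of cubes contains at most $\#(\Gamma\cap B)$ such points. The sum over these products of the supremum of $|\phi|$ is bounded by a product of at most $N$ convergent series, and hence is $\lesssim1$. The last assertion follows, because $1_B\lesssim G(\cdot/u)^t$.
\end{proof}

If $|u|<1$, then $K\cap B(u)=\{0\}$ by the product formula. Hence $\theta(u)\lesssim1$ for $|u|\le1$. By \eqref{eq:RR}, we also have $\theta(tu)\le t^N\theta(u)$ for $t\ge1$. It follows that
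\begin{equation}\label{eq:theta}
|u|\Delta^{-1/2}\le\theta(u)\lesssim\max(1,|u|),\qquad\text{and}\qquad\theta(u)\approx|u|\Delta^{-1/2}\ \text{ if }|u|\ge\Delta.
\end{equation}
We shall use Lemma~\ref{lem:box} and \eqref{eq:theta} freely. They contain the following case of Minkowski's theorem.

\begin{lem}\label{lem:scale}
Every non-zero $x\in K^n$ has a non-zero multiple $x'\in\OO_K^n$ with $\house(x')^N\lesssim\Delta^{1/2}H_K(x)$.
\end{lem}

\begin{proof}
Choose $u$ with $|u|_v=\|x\|_v^{-1}$. If $t^N=C^N\Delta^{1/2}H_K(x)$ with $C$ large, then $B(tu)$ contains some $\gamma\in K^\times$. Take $x'=\gamma x$.
\end{proof}

\subsection{Clifford's theorem}

Groenewegen \cite{Groenewegen} proved an analogue of Clifford's theorem for $\theta$, with a loss of $N^{O(N)}$. We trade that factor for a small power of $\Delta$.

\begin{lem}\label{lem:clifford}
Let $\eta>0$. If $1\le|u|\le\Delta$, then $\theta(u)\lesssim|u|^{1/2}\Delta^\eta$.
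\end{lem}

\begin{proof}
By \eqref{eq:RR}, it suffices to show that there are $\lesssim\Delta^{1/2+2\eta}$ pairs $(x,y)\in K^2$ with $x\in B(u)$ and $y\in B(\kappa/u)$. Each of $\theta(u)$, $\theta(\kappa/u)$ and $\theta(\kappa)$ is $\lesssim\Delta^{1/2}$, by \eqref{eq:RR} and \eqref{eq:theta}. This deals with the pairs having $xy=0$, and it shows that $z=xy\in B(\kappa)$ takes $\lesssim\Delta^{1/2}$ values.

Fix $z\ne0$ and put $r_v=|\kappa/z|_v\ge1$. Then $\prod_vr_v=\Delta$ and $|u|_v/r_v\le|x|_v\le|u|_v$. At a finite place with $r_v=q_v^j$, there are $j+1$ possible values of $|x|_v$. This number is at most $r_v^{2\eta}$ if $q_v^{2\eta}\ge2$, and it is $O(r_v^{2\eta})$ at the remaining $O(N)$ finite places. At an infinite place, $|x|_v$ lies in one of $O(r_v^{2\eta})$ dyadic intervals. So the possible $x$ fall into $\lesssim\Delta^{2\eta}$ classes. The class of $x_0$ is contained in $B(2x_0)$, and so has $\lesssim1$ elements.
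\end{proof}

\subsection{Local densities}

Let $\Res(F)$ be the resultant of the partial derivatives of $F$. It is an integral form of degree $n(d-1)^{n-1}$ in the coefficients, and it is non-zero exactly when $F$ is non-singular. For large $j$, each $\Res(F)x_i^j$ lies in the ideal generated by the partial derivatives, by an identity with integer coefficients. Hence if $\|F\|_v=\|x\|_v=1$, then
\begin{equation}\label{eq:res}
\|\nabla F(x)\|_v\gg|\Res(F)|_v,
\end{equation}
with implied constant $1$ at the finite places.

\begin{lem}\label{lem:local}
Let $n\ge5$. There are $p_0=p_0(n,d)$ and numbers $c_v\in(0,1]$ with $\prod_vc_v\gtrsim1$ such that the following holds. Let $F$ be a non-singular form over $K_v$ with $\|F\|_v=1$ and with a non-trivial zero, and put $D=|\Res(F)|_v$. Let $\nu$ be the image under $F$ of the restriction of $\mu_v^n$ to $\OO_v^n$, or to $\{|x_i|\le2\}$ if $v$ is infinite.
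\begin{enumerate}
\item If $v$ lies above a prime $p>p_0$ and $D=1$, then $\nu\ge(1-q_v^{-5/4})\mu_v$ on $\OO_v$.
\item Otherwise $\nu\ge t\mu_v$ on $\{|y|_v\le t\}$, where $t=c_vD^{2n}$. We have $t\le1$, and $t$ is a power of $q_v$ if $v$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i) we may assume $p>d$. Deligne's theorem \cite[Th\'eor\`eme 8.4]{Deligne} bounds the non-trivial additive character sums of the reduction of $F$ by $(d-1)^nq_v^{n/2}$. So the reduction takes each value at $q_v^{n-1}(1+O(q_v^{-3/2}))$ non-zero points. The gradient is non-zero at each of them, and Hensel's lemma gives (i) for large $p_0$.

For (ii), choose a zero $x_0$ with $\|x_0\|_v=1$. Suppose that $v$ is finite, with uniformizer $\varpi$, and write $\|\nabla F(x_0)\|_v=q_v^{-j}\ge D$. By Hensel's lemma, $F$ carries the measure on $x_0+\varpi^{j+1}\OO_v^n$ to a multiple of Haar measure on $\varpi^{2j+1}\OO_v$. So any $t\le(D/q_v)^n$ is admissible. We take $c_v=q_v^{-n}$ above the primes $p\le p_0$. At the other finite places we take $c_v=1$, since $D<1$ implies $D\le q_v^{-1}$.

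If $v$ is infinite, let $\omega$ be the largest modulus of a partial derivative at $x_0$, say the first. By the implicit function theorem, $F(x)=y$ can be solved for $x_1$ near $x_{0,1}$ whenever $|y|$ and the $|x_i-x_{0,i}|$ with $i\ge2$ are less than a small multiple of $\omega^2$. Since $\partial F/\partial x_1$ is bounded, \eqref{eq:res} gives $\nu\gg D^{2(n-1)}\mu_v$ on a disc $|y|_v\ll D^2$. A small constant $c_v$ therefore suffices.
\end{proof}

Note that $\prod_{v\nmid\infty}(1-q_v^{-5/4})\ge\zeta(5/4)^{-N}\gtrsim1$.

\section{Setup of the circle method}

Let $F$ be a non-zero form of degree $d\ge2$. Choose an idele $f$ with $|f|_v=\|F\|_v$, so that $|f|=H_K(F)\ge1$. Let $a$ be the idele that equals $P$ at the infinite places and $1$ elsewhere. Put
\[
X=|a|=P^N,\qquad b=fa^d,\qquad\theta=\theta(a),\qquad T=(X/\Delta)^{1/3}.
\]
Let $w_v$ be the indicator function of $\OO_v^n$ for finite $v$, and put $W=\prod_vw_v$. For $\alpha\in\A/K$ and $\beta\in\A$, define
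\[
S(\alpha)=\sum_{x\in K^n}W(x/a)\psi(\alpha F(x)),\qquad
J(\beta)=\prod_v\int w_v(x)\psi_v(\beta a^dF(x))\,d\mu_v^n(x).
\]
By orthogonality, $M(P)=\int_{\A/K}S(\alpha)\psi(-\alpha m)\,d\alpha$. We measure rational approximations by
\[
Q(\beta)=\prod_v\max(1,|\beta b/\kappa|_v),\qquad\den\alpha=\inf_{\gamma\in K}Q(\alpha-\gamma).
\]
These definitions make sense for any idele $b$, and so does the next lemma.

\begin{lem}\label{lem:Q}
For fixed $s>2$ we have
\[
\int_{\A/K}(\den\alpha)^{-s}\,d\alpha\le\int_\A Q(\beta)^{-s}\,d\beta\lesssim\Delta^{1/2}|b|^{-1}.
\]
Moreover, $Q(\beta)Q(\beta-\gamma)\ge2^{-N}|b|/\Delta$ for all $\beta\in\A$ and $\gamma\in K^\times$.
\end{lem}

\begin{proof}
The first inequality follows by unfolding. After the substitution $\beta=\kappa y/b$, the second integral is $\Delta^{1/2}|b|^{-1}\prod_v\int\max(1,|y|_v)^{-s}\,d\mu_v(y)$. The infinite factors are bounded, and the finite ones have product at most $\zeta_K(s-1)\le\zeta(s-1)^N$. Finally, the product formula and the triangle inequality give $|b|/\Delta\le Q(\gamma)\le2^NQ(\beta)Q(\beta-\gamma)$.
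\end{proof}

The major arcs are the image in $\A/K$ of $\{Q\le T\}$. The following two propositions are proved in Section~\ref{sec:major}.

\begin{prop}\label{prop:major}
Suppose that $P\ge9\rd_K$ and that $J$ is integrable. Then the $\sigma_v$ exist, their product converges, and
\[
|f|\,|E|\lesssim T^{-1}+|b|\Delta^{-1/2}\left(\int_{Q(\beta)>T}|J(\beta)|\,d\beta+\int_{\den\alpha\ge T}\frac{|S(\alpha)|}{\theta^n}\,d\alpha\right).
\]
\end{prop}

\begin{prop}\label{prop:J}
Fix $K$ and $F$. Suppose that for all large $P$ and all $\alpha$ we have
\begin{equation}\label{eq:weyl}
|S(\alpha)|\lesssim A\,\theta^n\min(\den\alpha,X^{d/2})^{-\lambda},
\end{equation}
with $A$ independent of $P$. Then $|J(\beta)|\lesssim A\,Q(\beta)^{-\lambda}$ for all $P$ and $\beta$.
\end{prop}

In Section~\ref{sec:minor} we establish \eqref{eq:weyl} in two forms.

\begin{prop}\label{prop:weyl1}
Let $n\ge1$ and $P\ge\rd_K$. Then \eqref{eq:weyl} holds with $\lambda=\rk F/((d-1)2^{d-1})$ and $A=\Delta^n|f|^\lambda$.
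\end{prop}

\begin{prop}\label{prop:weyl2}
Let $\rk F\ge\rho_0=\rho_0(d,\ep)$ and $P\ge\rd_K^{1+\ep}$. Then \eqref{eq:weyl} holds with $\lambda=3$ and $A=|f|^{\rho_0}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}, assuming Propositions~\ref{prop:major}--\ref{prop:weyl2}]
In both cases \eqref{eq:weyl} holds with $\lambda>2$. By Proposition~\ref{prop:J} and Lemma~\ref{lem:Q}, $J$ is integrable. We apply Proposition~\ref{prop:major} and estimate both integrals by Lemma~\ref{lem:Q} with $s=1+\lambda/2$. This gives
\[
|E|\lesssim T^{-1}+A\,T^{1-\lambda/2}+A\,X^{d(1-\lambda/2)}.
\]
In case (i) we may take $c\ge2$, so that $T\ge X^{1/6}$. In case (ii) we have $\Delta\le X^{1-\ep/2}$, so that $T\ge X^{\ep/6}$. Thus $|E|\lesssim AX^{-2\delta}$ for some $\delta>0$. If $C$ and $c$ are large enough, the hypothesis on $P$ gives $|E|\le X^{-\delta}$.
\end{proof}

\section{Major arcs}\label{sec:major}

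\begin{lem}\label{lem:approx}
If $Q(\beta)\le X/\Delta$, then
\[
\bigl|(X\Delta^{-1/2})^{-n}S(\beta)-J(\beta)\bigr|\lesssim(\Delta Q(\beta)/X)^2.
\]
\end{lem}

\begin{proof}
By Poisson summation, $(X\Delta^{-1/2})^{-n}S(\beta)=\sum_{\xi\in K^n}\prod_vJ_v(\xi)$, where
\[
J_v(\xi)=\int w_v(x)\psi_v\bigl(\beta a^dF(x)-a\xi\cdot x\bigr)\,d\mu_v^n(x).
\]
The term $\xi=0$ is $J(\beta)$. Choose an idele $z$ with $|z|_v=\max(1,|\beta b/\kappa|_v)$ and put $u=z\kappa/a$. Then $|u|=\Delta Q(\beta)/X\le1$.

For finite $v$, the function $\psi_v(\beta a^dF(x))$ on $\OO_v^n$ is invariant under translation by $z_v^{-1}\OO_v^n$. So $J_v(\xi)=0$ unless $\|\xi/u\|_v\le1$, and always $|J_v(\xi)|\le1$. For infinite $v$, the derivatives of order $j$ of $w_v(x)\psi_v(\beta a^dF(x))$ are $O(|z_v|^j)$, in terms of the usual modulus. Integration by parts gives $J_v(\xi)\ll\max(1,\|\xi/u\|_v)^{-2n-2}$.

If $\xi\ne0$ contributes, then $\prod_{v\mid\infty}\|\xi/u\|_v\ge H_K(\xi)/|u|\ge|u|^{-1}$. By Lemma~\ref{lem:box}, these terms sum to $\lesssim|u|^2\theta(u)^n\lesssim|u|^2$.
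\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
Each local factor of $J$ is continuous and non-zero at $0$. By Fubini's theorem, each is therefore integrable. Fourier inversion shows that the measures defining the $\sigma_v$ have continuous densities, and that
\[
\int_\A J(\beta)\psi(-\beta m)\,d\beta=\Delta^{1/2}X^{-d}\prod_v\sigma_v.
\]
Since $T>2^N$ and $|b|/\Delta\ge T^3$, Lemma~\ref{lem:Q} shows that $\{Q\le T\}$ injects into $\A/K$. It also shows that this set has measure $\lesssim T^3\Delta^{1/2}|b|^{-1}$. The error in Lemma~\ref{lem:approx} is $\lesssim T^{-4}$ there, and $\den\alpha\ge T$ outside its image. The result follows on comparing with \eqref{eq:main}, because $\theta\approx X\Delta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
Both $J(\beta)$ and $Q(\beta)$ depend only on $\beta a^d$. Keep this adele fixed and let $P\to\infty$. By Lemma~\ref{lem:Q}, we eventually have $\den\beta=Q(\beta)\le X^{d/2}$. By Lemma~\ref{lem:approx}, $(X\Delta^{-1/2})^{-n}S(\beta)\to J(\beta)$. Now apply \eqref{eq:weyl}.
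\end{proof}

\section{Minor arcs}\label{sec:minor}

Throughout this section $X\ge\Delta$. Put $V=K\cap B(a)$, so that $\#V\approx\theta\approx X\Delta^{-1/2}$.

Let $k\ge2$, and let $\Psi_1,\dots,\Psi_r$ be symmetric $k$-linear forms on $K^n$. For $y=(y_1,\dots,y_{k-1})$, we regard $\Psi_i(y,\cdot)$ as a vector in $K^n$. For $\alpha\in\A^r$, put $\Phi(y)=\sum_i\alpha_i\Psi_i(y,\cdot)$ and
\[
\NN(\alpha)=\#\bigl\{(y,\xi)\in V^{n(k-1)}\times K^n:\Phi(y)-\xi\in B(\kappa/a)^n\bigr\}.
\]
When all blocks but $y_j$ are fixed, the pairs $(y_j,\Phi(y)-\xi)$ form a discrete subgroup of $\A^{2n}$. Applying Lemma~\ref{lem:box} for each $j$ in turn, we find that for fixed $t>0$
\begin{equation}\label{eq:convert}
\sum_{y\in K^{n(k-1)}}G(y/a)\sum_{\xi\in K^n}G\bigl((\Phi(y)-\xi)a/\kappa\bigr)^t\lesssim\NN(\alpha).
\end{equation}
Until Section~\ref{sec:multi} we take $r=1$ and $k=d$, and $\Psi$ is the symmetric form with $\Psi(x,\dots,x)=d!\,F(x)$. Its coefficients lie in $B(d!\,f)$.

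\subsection{Weyl differencing}

\begin{lem}\label{lem:diff}
We have $\bigl(|S(\alpha)|/\theta^n\bigr)^{2^{d-1}}\lesssim\theta^{-n(d-1)}\NN(\alpha)$.
\end{lem}

\begin{proof}
For $v\mid\infty$, the function $w_v/G_v^2$ has an integrable Fourier transform. So $S(\alpha)$ is a superposition, of total mass $\lesssim1$, of sums $\sum_xG(x/a)^2\psi(\phi(x))$ with $\phi(x)=\alpha F(x)+z\cdot x$. It is enough to bound one such sum.

Let $x_0$ range over the adelic vectors supported at infinity. For $x,y\in\OO_K^n$ and $t>0$, the parallelogram law gives
\[
G\Bigl(\frac{x+y-x_0}a\Bigr)^tG\Bigl(\frac{x-x_0}a\Bigr)^t=G(y/a)^{t/2}\,G\Bigl(\frac{x-x_0'}a\Bigr)^{2t},\qquad x_0'=x_0-y_\infty/2.
\]
Write $D_y\phi(x)=\phi(x+y)-\phi(x)$, and put
\[
U_j=\theta^{-n(j+1)}\sum_{y_1,\dots,y_j\in K^n}\ \prod_{i\le j}G(y_i/a)\ \sup_{x_0}\left|\sum_{x\in K^n}G\Bigl(\frac{x-x_0}a\Bigr)^{2^{j+1}}\psi\bigl(D_{y_1}\cdots D_{y_j}\phi(x)\bigr)\right|.
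\]
Apply Cauchy--Schwarz for the probability measure $\theta^{-n}G(\cdot/a)$ and expand the square with the identity above. Since $G^{2^j}\le G$, this gives $U_j^2\le U_{j+1}$. For $j=d-1$, the phase is $\alpha\Psi(y,x)$ plus a term independent of $x$. Then \eqref{eq:poisson}, followed by \eqref{eq:convert} with $t=2^{-d}$, gives $U_{d-1}\lesssim\theta^{-n(d-1)}\NN(\alpha)$.
\end{proof}

\subsection{Shrinking lemma}

For a symmetric $n\times n$ matrix $\Omega$ over $\A$ and ideles $u,u'$, put
\[
Z(u,u')=\#\bigl\{(y,\xi)\in K^n\times K^n:y\in B(u)^n,\ \Omega y-\xi\in B(\kappa/u')^n\bigr\}.
\]

\begin{lem}\label{lem:shrink}
For all real $r,t\ge1$ we have $Z(u,ru)\lesssim t^{nN}Z(u/t,rtu)$, uniformly in $r$, $t$ and $\Omega$.
\end{lem}

\begin{proof}
Evaluate $\sum_{x,y}G(y/u)G(x/u')\psi(x\cdot\Omega y)$ by \eqref{eq:poisson}, once in $x$ and once in $y$. By Lemma~\ref{lem:box}, $|u'|^nZ(u,u')\approx|u|^nZ(u',u)$. Writing $Z(s)=Z(u/s,rsu)$, we get
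\begin{equation}\label{eq:sym}
Z\bigl(1/(rs)\bigr)\approx(rs^2)^{nN}Z(s).
\end{equation}
Now $Z(s)=\#(\Gamma\cap s^{-1}B)$ for a fixed discrete subgroup $\Gamma\subset\A^{2n}$ and a fixed box $B$. After rounding up, we may assume that $t$ is an integer. Consider the map $(\gamma,\gamma')\mapsto t\gamma+\gamma'$ on $(\Gamma\cap rB)\times(\Gamma\cap B)$, where $t\gamma$ is the multiple in the group $\Gamma$. Its image lies in $2rtB$. If two pairs have the same image, their first entries differ by an element of $(2/t)B$. Hence
\[
Z(1/r)Z(1)\lesssim Z\bigl(1/(rt)\bigr)Z(t).
\]
By \eqref{eq:sym}, this says that $Z(1)^2\lesssim t^{2nN}Z(t)^2$.
\end{proof}

The cone $\{y:\Psi(y,\cdot)=0\}$ meets the diagonal in $\{\nabla F=0\}$. As in \cite{Birch62}, the affine dimension theorem gives
\begin{equation}\label{eq:codim}
\operatorname{codim}\{y:\Psi(y,\cdot)=0\}\ge\rk F.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:weyl1}]
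Let $1\le t\le P$ and $Y=X/t^N$. Applying Lemma~\ref{lem:shrink} to each of the $d-1$ blocks gives $\NN(\alpha)\lesssim(X/Y)^{n(d-1)}\NN'$. Here $\NN'$ counts the pairs $(y,\xi)$ over $K$ with
\[
y\in B(a/t)^{n(d-1)},\qquad\alpha\Psi(y,\cdot)-\xi\in B\bigl(\kappa/(t^{d-1}a)\bigr)^n.
\]
Suppose that for one such pair the $i$th coordinate $z$ of $\Psi(y,\cdot)$ is non-zero. It lies in $B(u)$, where $u=Cf(a/t)^{d-1}$ for a constant $C$. The adele $\beta=\alpha-\xi_i/z$ satisfies $\max(1,|\beta b/\kappa|_v)\le|u/z|_v$ for all $v$. Hence $\den\alpha\le|u|=C^N|f|Y^{d-1}$.

We now choose
\[
Y^{d-1}=\min\Bigl(X^{d-1},\ \frac{\den\alpha}{2C^N|f|}\Bigr).
\]
If this is less than $1$, the proposition follows from the trivial bound $|S(\alpha)|\lesssim\theta^n$. Otherwise every pair counted by $\NN'$ has $\Psi(y,\cdot)=0$, and there are $\lesssim1$ choices of $\xi$. A variety of dimension $j$ and bounded degree has $O((\#V')^j)$ points with coordinates in a finite set $V'$. So \eqref{eq:codim} and \eqref{eq:theta} give $\NN'\lesssim Y^{n(d-1)-\rk F}$. Since $X\le\Delta^{1/2}\theta$, Lemma~\ref{lem:diff} yields $|S(\alpha)|\lesssim\theta^n\Delta^nY^{-(d-1)\lambda}$. This is enough, as $d-1\ge d/2$.
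\end{proof}

\subsection{A bilinear estimate}

For the rest of this section we assume that $P\ge\rd_K^{1+\ep}$, so that $\Delta\le X^{1-\ep/2}$.

\begin{lem}\label{lem:bilinear}
Let $u$ be an idele with $|u|\ge X$, and define $Q$ and $\den$ using $b=au$. For every $\alpha\in\A$,
\[
\#\bigl\{(y,\xi)\in K^2:y\in B(u),\ \alpha y-\xi\in B(\kappa/a)\bigr\}\lesssim\frac{\theta(u)}{\min(\den\alpha,X^{\ep/4})}.
\]
\end{lem}

\begin{proof}
If every solution has $y=0$, the count is $\lesssim\theta(\kappa/a)\lesssim1$, while $\theta(u)\ge X^{1/2}$. Otherwise take a solution with $y_0\ne0$ and put $\beta=\alpha-\xi_0/y_0$. Then $\max(1,|\beta b/\kappa|_v)\le|u/y_0|_v$, so $Q=Q(\beta)$ satisfies
\[
\den\alpha\le Q\le|u|.
\]
Replacing $\alpha$ by $\beta$ does not change the count. Choose $z$ with $|z|_v=\max(1,|\beta b/\kappa|_v)$. Every solution now has $\xi\in B(2z\kappa/a)$. If $(y,\xi)$ and $(y',\xi)$ are solutions, then $y-y'\in B(2u)$ and $\beta(y-y')\in B(2\kappa/a)$, and so $y-y'\in B(2u/z)$. By \eqref{eq:RR}, the count is
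\[
\lesssim\theta(z\kappa/a)\,\theta(u/z)\le\theta(u)\,Q^{-1}\,\theta(z\kappa/a)\,\theta(z\kappa/u).
\]
Put $Y=|z\kappa/a|=Q\Delta/X$, and note that $|z\kappa/u|\le\min(Y,\Delta)$. If $Y\le1$, the last two factors are $\lesssim1$ and we are done. If $1<Y\le\Delta$, both are $\lesssim Y^{1/2}\Delta^\eta$ by Lemma~\ref{lem:clifford}. If $Y>\Delta$, they are $\lesssim Y\Delta^{-1/2}$ and $\lesssim\Delta^{1/2+\eta}$ respectively. In the last two cases the count is
\[
\lesssim\theta(u)Q^{-1}Y\Delta^{2\eta}=\theta(u)\Delta^{1+2\eta}/X,
\]
and we take $\eta=\ep/8$.
\end{proof}

\subsection{Systems of multilinear forms}\label{sec:multi}

The \emph{rank} of a symmetric $k$-linear form $\Psi$ over $\overline K$ is the codimension of $\{y:\Psi(y,\cdot)=0\}$. This is the geometric rank of \cite{KMZ}. The empty set has infinite codimension, so a non-zero linear form has infinite rank. The rank of a system is the least rank of a non-trivial $\overline K$-linear combination of its members.

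\begin{lem}\label{lem:derive}
Let $k\ge2$ and $\rho,s\ge1$. Suppose that the symmetric $k$-linear forms $\Psi_1,\dots,\Psi_r$ form a system of rank at least $\rho+rs$. Then there are $e_1,\dots,e_s\in\Z^n$, bounded in terms of $n,k,r,s$ and $\rho$, such that the $rs$ forms $\Psi_i(\cdot,\dots,\cdot,e_j)$ form a system of rank at least $\rho$.
\end{lem}

\begin{proof}
For a non-zero matrix $(\tau_{ij})$, consider the cone of all $(y_1,\dots,y_{k-2},e_1,\dots,e_s)$ with
\[
\sum_{i,j}\tau_{ij}\Psi_i(y_1,\dots,y_{k-2},e_j,\cdot)=0.
\]
Choose a non-zero column $j$ and set the other $e_{j'}$ equal to $0$. This linear section has codimension at least $\rho+rs$ in its linear space. By the affine dimension theorem, the cone has codimension at least $\rho+rs$ too.

Letting $\tau$ vary in $\mathbb P^{rs-1}$, we obtain an incidence variety of dimension at most $n(k-2)+ns-\rho-1$. Its fibre over a general $(e_1,\dots,e_s)$ is empty or has dimension less than $n(k-2)-\rho$. So a general tuple has the required property. By quantifier elimination, the tuples without this property lie on a hypersurface of bounded degree. There is an integral point of bounded size outside it.
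\end{proof}

Put $L=\lceil3d\,2^d/\ep\rceil$, and define
\[
\rho(1,r)=1,\qquad\rho(k,r)=\rho(k-1,Lr^2)+Lr^2.
\]
Then $\rho(d,1)=\sum_{j=0}^{d-1}L^{2^j-1}\le L^{2^{d-1}}\le\rho_0(d,\ep)$.

\begin{lem}\label{lem:induct}
Let $1\le k\le d$, and let $f$ be an idele. Let $\Psi_1,\dots,\Psi_r$ be a system of symmetric $k$-linear forms over $K$ with coefficients in $B(f)$ and rank at least $\rho=\rho(k,r)$. Define $\den$ using $b=fa^k$.
\begin{enumerate}
\item For every $z\in K^r$,
\[
\#\{x\in V^{nk}:\Psi_i(x)=z_i\text{ for all }i\}\lesssim\theta^{nk}|f|^\rho\bigl(X^k\Delta^{-1/2}\bigr)^{-r}.
\]
\item If $k\ge2$, then for every $\alpha\in\A^r$,
\[
\NN(\alpha)\lesssim\theta^{n(k-1)}|f|^\rho\prod_{i=1}^r\min(\den\alpha_i,X^{d/2})^{-3\cdot2^{d-1}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Note that $|f|\ge1$. For $k=1$ the forms are linearly independent, so the count in (i) is at most $(\#V)^{n-r}$. Now let $k\ge2$ and assume (i) for $k-1$.

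We first prove (ii). Apply Lemma~\ref{lem:derive} with $s=Lr$, and put $u=fa^{k-1}$. If $(y,\xi)$ is counted by $\NN(\alpha)$, then for each $j\le s$ the vector $(\Psi_i(y,e_j))_{i\le r}$ belongs to
\[
\mathcal K=\bigl\{z\in(K\cap B(Cu))^r:\alpha\cdot z\in K+B(C\kappa/a)\bigr\},
\]
for a suitable constant $C$. Each $y$ occurs with $\lesssim1$ values of $\xi$. The $rs$ forms $\Psi_i(\cdot,\dots,\cdot,e_j)$ have coefficients in $B(Cf)$ and rank at least $\rho-rs=\rho(k-1,rs)$. The induction hypothesis therefore gives
\begin{equation}\label{eq:step}
\NN(\alpha)\lesssim(\#\mathcal K)^s\,\theta^{n(k-1)}|f|^{\rho-rs}\bigl(X^{k-1}\Delta^{-1/2}\bigr)^{-rs}.
\end{equation}
To bound $\#\mathcal K$, fix all coordinates but $z_i$. The difference of two admissible values of $z_i$ satisfies the conditions of Lemma~\ref{lem:bilinear} for $\alpha_i$, with both boxes dilated by $2C$. By Lemma~\ref{lem:box}, for each $i$ we obtain
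\[
\#\mathcal K\lesssim\frac{\theta(u)^r}{\min(\den\alpha_i,X^{\ep/4})}\le\theta(u)^r\min(\den\alpha_i,X^{d/2})^{-\ep/(2d)}.
\]
Use this $L$ times for each $i$ in \eqref{eq:step}. Since $\theta(u)\approx|f|X^{k-1}\Delta^{-1/2}$ and $L\ep/(2d)\ge3\cdot2^{d-1}$, we get (ii).

For (i), majorize the indicator function of $V^{nk}$ by $C^NG(x/a)$ and detect the equations by an integral over $(\A/K)^r$. Sum over the last block with \eqref{eq:poisson}, and then use \eqref{eq:convert}. The count is $\lesssim\theta^n\int\NN(\alpha)\,d\alpha$. By Lemma~\ref{lem:Q},
\[
\int_{\A/K}\min(\den\alpha_i,X^{d/2})^{-3}\,d\alpha_i\lesssim\Delta^{1/2}|b|^{-1}+X^{-3d/2}\lesssim\Delta^{1/2}X^{-k}.
\]
So (i) follows from (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl2}]
By \eqref{eq:codim}, the form $\Psi$ attached to $F$ has rank at least $\rho_0\ge\rho(d,1)$. Replacing $f$ by $d!\,f$ changes $|f|$ and $\den\alpha$ by factors $\approx1$. Now combine Lemma~\ref{lem:induct}(ii) with Lemma~\ref{lem:diff}.
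\end{proof}

\section{Putting everything together}

Theorem~\ref{thm:asymp} is now proved, and we turn to small zeros. From here on $m=0$ and the weights are standard. If $M(P)>1$, then $F$ has a non-trivial integral zero of house at most $3P$. Let $\tau_v=|f|_v\sigma_v$ be the local density of the normalized form $F/f_v$, so that $|f|\sigma=\prod_v\tau_v$.

\subsection{Non-singular forms}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Apply Lemma~\ref{lem:local} to $F/f_v$ at every place. By the product formula,
\[
\prod_v|\Res(F/f_v)|_v=|f|^{-n(d-1)^{n-1}}.
\]
Hence $\sigma\gtrsim|f|^{-c}$, which is the first assertion. If we enlarge $C$ and $c$ in the hypotheses of Theorem~\ref{thm:asymp}, then $|E|\le\sigma/2$ and $X\sigma>2$. Since $X\ge\Delta$ and $n\ge2d+1$, formula \eqref{eq:main} gives $M(P)\ge X\sigma/2>1$.
\end{proof}

\subsection{Diagonal forms}

Call a positive integer \emph{admissible} for $K$ if it is odd or if $K$ is totally imaginary. We write $U\lessapprox U'$ if $U\lesssim\Delta^CU'$ for some constant $C$. We need two known results.

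First, for each $d$ there is $\ell$ such that every form of degree $d$ in $\ell$ variables over a finite extension of any $\Q_p$ has a non-trivial zero. Birch \cite{Birch64} proved this for diagonal forms, and Brauer's theorem \cite{Brauer} then gives the general case. If $d$ is admissible, the same is true over every completion of $K$. For $d\ge2$, we fix such an $\ell=\ell(d)$ with $\ell\ge(d-1)2^{d+1}$.

Second, by Bombieri and Vaaler \cite{BV}, every subspace $\Pi\subset K^n$ has a basis whose heights $H_K$ have product $\lessapprox H_K(\Pi)$.

\begin{prop}\label{prop:diag}
For all $d\ge1$ and $\ep>0$ there is $n$ with the following property. If $d$ is admissible for $K$ and $h\in K^n\setminus\{0\}$, then $\sum_ih_ix_i^d$ has a non-trivial zero with $H_K(x)\lessapprox H_K(h)^\ep$.
\end{prop}

\begin{proof}
For $d=1$ this follows from the theorem of Bombieri and Vaaler, so let $d\ge2$. A diagonal form with a vanishing coefficient has a zero of height $1$, and we ignore such forms from now on.

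Let $\Lambda$ be the infimum of the exponents $\ep>0$ for which the statement holds with some $n$. By Theorem~\ref{thm:smooth} with $n=\ell$, it is finite. Suppose that $\Lambda>0$. We choose parameters in the following order.
\begin{itemize}
\item The number $\eta>0$ is small in terms of $d$ and $\Lambda$.
\item The statement holds with exponent $\Lambda_1=(1+\eta)\Lambda$ in $k$ variables.
\item The integer $n\ge2k^2\ell$ is large in terms of everything above.
\item The constant $C_1$ is large in terms of everything above.
\end{itemize}
Let $F=\sum_{i\le n}h_ix_i^d$ and $\HH=H_K(h)=|f|$. We shall find a zero with $H_K(x)\lessapprox\HH^{\Lambda'}$ for a fixed $\Lambda'<\Lambda$, which is a contradiction.

If $\HH\le(2^N\Delta)^{C_1}$, the exponent $\Lambda_1$ already gives a zero with $H_K(x)\lessapprox1$. So assume that $\HH>(2^N\Delta)^{C_1}$. Choose $P$ with $X=\HH^{\Lambda/2}$. Then $P\ge9\rd_K$ and $T\ge\HH^{\Lambda/7}$. Let $S_1,J_1,Q_1,\den_1$ be the functions attached to the form $x^d$ in one variable, for which $b=a^d$. For a set $I$ of indices, write $h_I=(h_i)_{i\in I}$.

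\textit{Case I: some set $I$ of size $k$ has $H_K(h_I)\le\HH^{1-\eta}$.} Using only the variables in $I$, we obtain the exponent $(1-\eta)\Lambda_1=(1-\eta^2)\Lambda$.

\textit{Case II: there are $\alpha\in\A$, a set $I$ of size $k^2$, and a vector $(\gamma_i)\in K^I\setminus Kh_I$, such that the adeles $\beta_i=h_i\alpha-\gamma_i$ satisfy $Q_1(\beta_i)\le\HH^{\eta/k^2}$ for all $i\in I$.} Let $\Pi$ be the plane spanned by $h_I$ and $(\gamma_i)$. Its Pl\"ucker coordinates are $h_i\gamma_j-h_j\gamma_i=h_j\beta_i-h_i\beta_j$. Up to a bounded factor at each infinite place, their absolute values at $v$ are at most
\[
|f\kappa/a^d|_v\prod_{i\in I}\max(1,|\beta_ia^d/\kappa|_v).
\]
Hence $H_K(\Pi)\lessapprox\HH^{1-d\Lambda/2+\eta}$. Choose a basis $g,g'$ of $\Pi$ with $H_K(g)H_K(g')\lessapprox H_K(\Pi)$ and $H_K(g)\le H_K(g')$. It suffices to solve $\sum g_ix_i^d=\sum g_i'x_i^d=0$.

Split $I$ into $k$ blocks of size $k$. By Lemma~\ref{lem:scale}, the first equation has a non-zero integral solution $x^{(j)}$ supported on the $j$th block with $\house(x^{(j)})^N\lessapprox H_K(g)^{\Lambda_1}$. Every $x=\sum_jy_jx^{(j)}$ solves the first equation. The second becomes a diagonal equation in $y_1,\dots,y_k$ of height $\lessapprox H_K(g')H_K(g)^{d\Lambda_1}$. Solving it gives
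\[
H_K(x)\lessapprox\bigl(H_K(g)H_K(g')\bigr)^{\Lambda_1}H_K(g)^{d\Lambda_1^2}\lessapprox H_K(\Pi)^{\Lambda_1(1+d\Lambda_1/2)}.
\]
As $\eta\to0$, the resulting exponent of $\HH$ tends to $\Lambda(1-d^2\Lambda^2/4)$. It is therefore less than $\Lambda$.

\textit{Case III: neither of the above holds.} We show that $M(P)>1$, which gives the exponent $\Lambda/2$.

Let $s_v\|h\|_v$ be the $\ell$th largest of the numbers $|h_i|_v$. A random set $I$ of size $k$ misses $\ell-1$ given indices with probability at least $1/2$. So the mean of $\log(\HH/H_K(h_I))$ is at least $-\frac12\sum_v\log s_v$. Since Case I fails,
\begin{equation}\label{eq:sv}
\prod_vs_v\ge\HH^{-2\eta}.
\end{equation}

We first bound $E$. Put $\lambda=1/((d-1)2^{d-1})$, so that $\ell\lambda\ge4$. We have $J(\beta)=\prod_iJ_1(h_i\beta)$. Keeping the $\ell$ largest coefficients at each place gives $\prod_iQ_1(h_i\beta)\ge(\HH^{-2\eta}Q(\beta))^\ell$. For $Q(\beta)>T$, Propositions~\ref{prop:J} and~\ref{prop:weyl1} therefore show that $|J(\beta)|\lessapprox\HH^{8\eta}Q(\beta)^{-4}$. By Lemma~\ref{lem:Q}, $J$ is integrable and
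\[
|b|\Delta^{-1/2}\int_{Q(\beta)>T}|J(\beta)|\,d\beta\lessapprox\HH^{8\eta}T^{-1}.
\]
Next let $\den\alpha\ge T$. Suppose that $\den_1(h_i\alpha)<\HH^{\eta/k^2}$ for all $i$ in a set $I$ of size $k^2$. Since Case II fails, the corresponding approximations have the form $\gamma_i=\gamma h_i$ with $\gamma\in K$. Since Case I fails,
\[
Q(\alpha-\gamma)\le\frac{\HH}{H_K(h_I)}\prod_{i\in I}Q_1\bigl(h_i(\alpha-\gamma)\bigr)\le\HH^{2\eta}<T,
\]
which is a contradiction. So $\den_1(h_i\alpha)\ge\HH^{\eta/k^2}$ for at least $n-k^2$ indices. As $S(\alpha)=\prod_iS_1(h_i\alpha)$ and $n$ is large, Proposition~\ref{prop:weyl1} gives
\[
|b|\,|S(\alpha)|/\theta^n\lessapprox\HH^{1+d\Lambda/2-(n-k^2)\lambda\eta/k^2}\le\HH^{-1}.
\]
Proposition~\ref{prop:major} now yields
\begin{equation}\label{eq:E}
|f|\,|E|\lessapprox\HH^{8\eta-\Lambda/7}+\HH^{-1}.
\end{equation}

It remains to bound $\prod_v\tau_v$ from below, with an exponent independent of $n$. At the place $v$, write $F/f_v=F'+F''$, where $F'$ consists of the $\ell$ terms with the largest coefficients. Then $\|F'\|_v=1$ and
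\[
|\Res(F')|_v\ge(|d|_vs_v)^{\ell(d-1)^{\ell-1}}.
\]
Apply Lemma~\ref{lem:local} to $F'$. In case (i) we get $\tau_v\ge1-q_v^{-5/4}$, because $F''$ takes integral values.

In case (ii), we claim that $|F''|_v\le t$ on a subset of the unit ball of measure $\gg t^\ell$, with implied constant $1$ if $v$ is finite. Indeed, $F''$ has a zero on the unit sphere of every $\ell$-dimensional subspace. So $|F''|_v\le t$ on a neighbourhood of that zero, which fills a proportion $\gg t^\ell$ of that sphere. Averaging over the orthogonal group, the unitary group or $\mathrm{GL}_{n-\ell}(\OO_v)$ gives the same proportion of the whole unit sphere. The claim follows by homogeneity. Convolving the distributions of $F'$ and $F''$, we obtain $\tau_v\gg t^{\ell+1}$, again with implied constant $1$ if $v$ is finite.

By \eqref{eq:sv} and the product formula for $d$, it follows that $|f|\sigma\gtrsim\HH^{-C_2\eta}$, where $C_2$ depends only on $d$. We may assume that $(8+C_2)\eta<\min(1,\Lambda/7)$. Since $C_1$ is large, \eqref{eq:E} gives $|E|\le\sigma/2$. Hence $M(P)\gtrsim\Delta^{-n}\HH^{(n-d)\Lambda/2-2}$, and so $M(P)>1$.
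\end{proof}

\subsection{Arbitrary systems}

\begin{proof}[Proof of Theorem~\ref{thm:siegel}]
Put $\HH=H^N$. By setting variables equal to zero, we may take $n=n_0$. By Lemma~\ref{lem:scale}, it suffices to find a basis with $H_K(x_j)\lessapprox\HH^\ep$.

Call a construction of vectors \emph{cheap} if, for every $\ep>0$, it yields vectors of height $H_K\lessapprox\HH^\ep$ once the number of variables is large enough, independently of $K$ and the forms. We always scale such vectors as in Lemma~\ref{lem:scale}. The restriction of a form to their span then has height $\lessapprox\HH^{1+d\ep}$. A linear combination of them with coefficient vector $y$ has height $\lessapprox H_K(y)\HH^\ep$. So a bounded number of cheap constructions, each performed inside the span produced by the previous one, is again cheap.

We show by induction on the largest degree $d$ that a common zero subspace of any given dimension can be found cheaply. By treating the forms one at a time, we may assume that there is a single form $F$, of admissible degree $d$.

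Write $K^n=V_1\oplus V_2$ as a sum of coordinate subspaces, with $\dim V_2$ large and $\dim V_1$ much larger. For $x\in V_1$ and $y\in V_2$, write
\[
F(x+y)=F(x)+F(y)+\sum_{0<j<d}F^{(j)}(x,y),
\]
where $F^{(j)}$ has degree $j$ in $x$ and degree $d-j$ in $y$. By induction, we can cheaply find $x_1\in V_1\setminus\{0\}$ such that $F^{(j)}(x_1,\cdot)$ vanishes identically for every admissible $j$. For each remaining $j$, the degree $d-j$ is admissible. So we can cheaply find a subspace $V_3\subset V_2$ of any prescribed dimension on which these $F^{(j)}(x_1,\cdot)$ vanish. Then $F(tx_1+y)=t^dF(x_1)+F(y)$ for $t\in K$ and $y\in V_3$.

Given $\ep$, let $k$ be the number of variables in Proposition~\ref{prop:diag}. Repeating the last step inside $V_3$, we find independent vectors $x_1,\dots,x_{rk}$ of height $\lessapprox\HH^\ep$ with
\[
F\Bigl(\sum_it_ix_i\Bigr)=\sum_iF(x_i)t_i^d.
\]
Split them into $r$ blocks of size $k$ and apply Proposition~\ref{prop:diag} to each block. The $r$ zeros so obtained span a subspace on which $F$ vanishes, and they have height $\lessapprox\HH^{\ep(2+d\ep)}$. As $\ep$ was arbitrary, this completes the induction.
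\end{proof}

\end{document}
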